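\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Fl}{Fl}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title{Line bundles on Hessenberg families of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

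\begin{abstract}
We show that, for a classical group, the ample line bundles of the flag variety have no higher cohomology on any irreducible regular Hessenberg variety, and we give a Borel--Weil description of their sections. The proof works on the smooth family of all Hessenberg varieties, which we dominate by a variety with an explicit log canonical boundary. The same model proves Broer's vanishing conjecture for every parabolic subgroup of a symplectic group whose Levi factor is a product of general linear groups. For the other parabolics of types $B$, $C$ and $D$, it proves the conjecture under a condition on one coefficient of the weight.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $G$ be a simply connected complex simple group with Lie algebra $\g$. Let $B$ be a Borel subgroup, with Lie algebra $\mathfrak b$ and nilradical $\mathfrak n$. A $B$-stable subspace $E\subset\g$ defines a vector bundle and a projective morphism
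\[\mu:\X_E=G\times_BE\longrightarrow\g .\]
We write $L_\lambda=G\times_B\C_{-\lambda}$ for the line bundle on $G/B$ attached to a weight $\lambda$, and also for its pullbacks. For dominant $\lambda$ it has no higher cohomology on $G/B$. This paper asks to what extent that remains true on $\X_E$ and on the fibers of $\mu$.

Suppose first that $E=H$ is a \emph{Hessenberg space}, so that $H\supset\mathfrak b$. The fiber $\Hess(x,H)=\mu^{-1}(x)\subset G/B$ is a Hessenberg variety. We call $H$ \emph{connected} if it contains every negative simple root space. In that case the fibers over regular elements are reduced and irreducible, although they are often singular and not normal. Abe, Fujita and Zeng \cite{AFZ} proved that their structure sheaves have no higher cohomology.

Much less is known about other line bundles. Brosnan, Hong and Lee \cite{BHL} proved vanishing for nef line bundles on regular semisimple Lusztig varieties. These include the regular semisimple Hessenberg varieties of type $A$, but not those of other types. Ghosh and Saha \cite{GS} recently treated a family of Hessenberg functions in type $A$ and the Hessenberg hypersurfaces, and left open the surjectivity of restriction from $G/B$. We prove the following, as Theorem \ref{main}. The \emph{spin nodes} are $\alpha_n$ in type $B_n$ and $\alpha_{n-1},\alpha_n$ in type $D_n$.

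\begin{theoremA}
Let $G$ be of type $A$, $B$, $C$ or $D$. Let $H$ be a connected Hessenberg space, $x\in\g$ a regular element, and $\lambda$ a regular dominant weight.
\begin{enumerate}
\item $H^i(\Hess(x,H),L_\lambda)=0$ for all $i>0$.
\item In types $B$ and $D$, assume also that $\langle\lambda,\alpha^\vee\rangle\geq2$ at the spin nodes. Then the restriction map $H^0(G/B,L_\lambda)\to H^0(\Hess(x,H),L_\lambda)$ is surjective.
\end{enumerate}
\end{theoremA}

Suppose next that $E=I$ is an \emph{ideal}, so that $I\subset\mathfrak n$. When $I$ is the nilradical of a parabolic subalgebra, Broer \cite{Br94} conjectured that $H^i(\X_I,L_\lambda)=0$ for all dominant $\lambda$ and all $i>0$. This is a vanishing statement for homogeneous vector bundles on $T^*(G/P)$. He proved it for Borel subgroups \cite{Br93}, and for minimal parabolics and for characters of $P$ \cite{Br94}. Hague \cite{Hag} and Panyushev \cite{Pan} obtained further cases, in particular for weights in shifted chambers that depend on $I$. In type $A$, Chen and Haiman \cite{Chen} extended the conjecture to all ideals. Its numerical form was proved by Blasiak, Morse and Pun \cite{BMP}, and the vanishing itself by Kato \cite{Kato}. To our knowledge the conjecture is open in the other classical types. We prove the following, as Theorem \ref{broer}.

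\begin{theoremB}
Let $I\subset\mathfrak n$ be an ideal and $\lambda$ a dominant weight. Then $H^i(\X_I,L_\lambda)=0$ for all $i>0$ in each of the following cases.
\begin{enumerate}
\item $G$ is of type $C_n$ and $I$ contains all $n$ long positive roots.
\item $G$ is of type $C_n$, $I$ contains exactly $r$ long positive roots with $0<r<n$, and $\langle\lambda,\alpha_r^\vee\rangle\geq1$.
\item $G$ is of type $B$ or $D$, and $\langle\lambda,\alpha^\vee\rangle\geq2$ at the spin nodes.
\end{enumerate}
\end{theoremB}

Case (1) settles Broer's conjecture for every parabolic subgroup of $Sp_{2n}$ contained in the Siegel parabolic.

We work with a whole family of Hessenberg varieties, as in B\u{a}libanu's compactification of the universal centralizer \cite{Bal}. She realizes the singular Hessenberg varieties of the standard Hessenberg space as the fibers of one smooth family over the Kostant slice. This family has a logarithmic boundary, inherited from a simpler space upstairs. For the standard space, that boundary gives cohomology vanishing at once (Example \ref{standard}). For general $E$ we know of no such boundary on $\X_E$ itself, so we construct one on a variety that dominates it. We view $x\in\g$ as a bilinear form, extend it to a nondegenerate form on a space of twice the dimension, and choose an isotropic flag there. The resulting variety carries a Schubert boundary that computes its canonical class. Vanishing then reduces to a system of linear inequalities, which we solve in each case.

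Several ingredients have precedents. Writing a nilpotent element as the pullback of a form of the opposite symmetry goes back to Kraft and Procesi \cite{KP}. The correction term $\pm\varpi_n$ in our canonical class is the difference of Weyl vectors that appears in the work of He and Thomsen \cite{HT}. The anticanonical boundary that we use in type $A$ is the one in \cite{BHL}.

Our results fall short of the full conjectures. We do not treat the exceptional groups or singular weights on Hessenberg varieties. We also do not know whether the conditions on $\lambda$ in Theorem A(2) and Theorem B(2),(3) can be removed.

\subsection*{Outline}
Section \ref{family} reduces statements about fibers to statements about the family, collects the results that we quote, and handles type $A$. Section \ref{model} builds the logarithmic model and derives a numerical vanishing criterion. Section \ref{hess} applies it to Hessenberg spaces, and Section \ref{ideals} applies it to ideals.

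\section{The Hessenberg family and its boundary}\label{family}
We write divisor classes additively, and we denote the class of $L_\lambda$ by $\lambda$.

\subsection{From the family to its fibers}
Let $H$ be a connected Hessenberg space. For regular $x$, the scheme $\Hess(x,H)$ is irreducible of dimension $\dim H/\mathfrak b$ \cite{Pre} and reduced \cite{AFZ}. Since $\X_H$ is smooth, $\mu$ is flat over the regular locus. This flat family is the $G$-saturation of the family over the Kostant slice studied in \cite{Bal}. Cohomology and base change give the following.

\begin{lemma}\label{fibers}
Let $x$ be regular, and suppose that $R^i\mu_*L_\lambda$ vanishes near $x$ for all $i>0$. Then $H^i(\Hess(x,H),L_\lambda)=0$ for $i>0$. Moreover, $\mu_*L_\lambda$ is locally free near $x$, with fiber $H^0(\Hess(x,H),L_\lambda)$.
\end{lemma}

\subsection{Logarithmic vanishing}
We use the Ambro--Fujino vanishing theorem in the following form.

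\begin{theorem}\label{AF}
Let $(Z,\Delta)$ be a log canonical pair, where $\Delta$ is an effective $\mathbb Q$-divisor. Let $f:Z\to X$ be a projective morphism, where $X$ is projective over an affine variety. Let $L$ be a line bundle on $Z$ with
\[L-K_Z-\Delta\sim_{\mathbb Q}f^*A+M,\]
where $A$ is ample and $M$ is semiample. Then $H^i(X,f_*L)=0$ for all $i>0$.
\end{theorem}

When $(Z,\Delta)$ is a simple normal crossing pair and $M=0$, this is \cite[Theorem 6.3(ii)]{Fuj}. To reduce to that case, first absorb $M$ into $\Delta$ by Bertini's theorem. Then take a log resolution $g:Z'\to Z$ and write $K_{Z'}+\Delta'=g^*(K_Z+\Delta)+R$, with $\Delta'$ a boundary and $R$ effective, integral and exceptional. Apply the cited theorem to $g^*L(R)$, whose direct image is $L$.

\begin{example}\label{standard}
Let $H=\mathfrak b\oplus\bigoplus_i\g_{-\alpha_i}$ be the standard Hessenberg space, in any type. The coordinates on $H/\mathfrak b$ cut out divisors $D_i\sim\alpha_i$ on $\X_H$ with simple normal crossings, and $\sum D_i\sim-K$. Their union is the degeneracy divisor of the log-symplectic structure of \cite{Bal}. Write $2\rho=\sum c_i\alpha_i$ and put $\Delta=\sum(1-tc_i)D_i$ for a small rational $t>0$. Then $\lambda-K-\Delta\sim_{\mathbb Q}\lambda+2t\rho$, so $H^i(\X_H,L_\lambda)=0$ for $i>0$ and all dominant $\lambda$.
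\end{example}

\subsection{Schubert boundaries and type $A$}
Let $\Fl$ be the variety of full flags in an $m$-dimensional space. For $p\in S_m$, set
\[\Omega_p=\left\{(F',F)\in\Fl\times\Fl\;\middle|\;\dim(F'_i\cap F_k)\geq\#\{r\leq i\mid p(r)\leq k\}\text{ for all }i,k\right\}.\]
It is a locally trivial bundle of Schubert varieties over the first factor, so it is normal. A \emph{cover} of $p$ is a pair $r<s$ with $p(r)>p(s)$ such that no $t$ satisfies $r<t<s$ and $p(r)>p(t)>p(s)$. The complement $\partial$ of the open $GL_m$-orbit in $\Omega_p$ is a union of prime divisors $D_{rs}$, indexed by the covers.

Let $e_r$ and $u_k$ be the classes of $(F'_r/F'_{r-1})^*$ and $(F_k/F_{k-1})^*$. Put $\rho'=\sum(m-r)e_r$ and $\rho''=\sum(m-k)u_k$. The pair $(\Omega_p,\partial)$ is log canonical, and
\begin{equation}\label{ram}
K_{\Omega_p/\Fl}+\partial\sim\rho'-\rho''.
\end{equation}
Indeed, the same formula holds on a Bott--Samelson resolution with its reduced normal crossing boundary, so that resolution is crepant; see \cite[Sections 2.2 and 3.4]{BK} and \cite{KS}. We also need Chevalley's formula. For any $\zeta\in\mathbb Q^m$,
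\begin{equation}\label{chev}
\sum_{\text{covers }(r,s)}\left(\zeta_{p(r)}-\zeta_{p(s)}\right)D_{rs}\sim_{\mathbb Q}\sum_r\zeta_{p(r)}e_r-\sum_k\zeta_ku_k .
\end{equation}

Now let $G=SL(V)$. Replacing $\g$ by $\mathfrak{gl}(V)$ does not change the Hessenberg varieties. Hessenberg spaces then have the form $H=\{x\mid xV_i\subset V_{h(i)}\text{ for all }i\}$, with $h$ nondecreasing and $h(i)\geq i$. Write $\X^\times_H$ for the part of $\X_H$ over $GL(V)$.

\begin{proposition}\label{typeA}
Let $\lambda$ be regular dominant. Then $H^i(\X_H^\times,L_\lambda)=0$ for $i>0$, and the map $H^0(G/B,L_\lambda)\otimes\C[GL(V)]\to H^0(\X_H^\times,L_\lambda)$ is surjective.
\end{proposition}
\begin{proof}
The conditions $F'_i\subset F_{h(i)}$ define a smooth variety $\Omega_p$. Its preimage under the smooth map
\[\psi:\Fl\times GL(V)\longrightarrow\Fl\times\Fl,\qquad(V_\bullet,x)\longmapsto(xV_\bullet,V_\bullet)\]
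is $\X^\times_H$. By \eqref{ram}, the normal bundle of $\Omega_p$ has determinant $\rho'+\rho''-\partial$. Since $\psi^*\rho'=\psi^*\rho''=\rho$, adjunction gives $K\sim-\psi^*\partial$ on $\X^\times_H$. Theorem \ref{AF} with $\Delta=\psi^*\partial$ gives the vanishing.

If $H'\subset H$ is a Hessenberg space of codimension one, then $D=\X_{H'}^\times$ is a component of $\psi^*\partial$. Theorem \ref{AF} with $\Delta=\psi^*\partial-D$ shows that $H^1(\X_H^\times,L_\lambda(-D))=0$, so sections of $L_\lambda$ extend from $D$. Surjectivity follows by descending from $\mathfrak{gl}(V)$ to $H$ one dimension at a time.
\end{proof}

\section{A logarithmic model for the classical families}\label{model}
In this section $G$ is $Sp(V)$ or $Spin(V)$. We put $\sigma=1$ in the first case and $\sigma=-1$ in the second. Let $N=\dim V$ and $n=\lfloor N/2\rfloor$. A point of $G/B$ is a flag $V_\bullet$ with $V_i^\perp=V_{N-i}$; in type $D$, the subspace $V_n$ lies in a fixed family.

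Let $\eps_i$ be the class of $(V_i/V_{i-1})^*$, so that $\eps_{N+1-i}=-\eps_i$. Put $\varpi_k=\eps_1+\dots+\eps_k$ for $0\leq k\leq N$, so that $\varpi_{N-k}=\varpi_k$. In type $C$, the classes $\varpi_1,\dots,\varpi_n$ are the fundamental weights. In types $B$ and $D$, the class $\varpi_n$ is twice the fundamental weight of $\alpha_n$.

\subsection{Staircases}
Sending $x$ to the form $z(v,v')=\langle xv,v'\rangle$ identifies $\g$ with the space of bilinear forms that satisfy $z(v',v)=\sigma z(v,v')$. A \emph{staircase} is a subset $Y\subset\{1,\dots,N\}^2$ that is symmetric and closed under decreasing either coordinate. It defines a $B$-stable subspace
\[E_Y=\{z\in\g\mid z(V_i,V_j)=0\text{ for all }(i,j)\in Y\},\]
and we write $\X_Y=\X_{E_Y}$. Let $Y_i$ be the length of the $i$-th row of $Y$, and let $a$ be the number of diagonal cells in $Y$.

\begin{lemma}\label{stair}
Up to the diagram automorphism in type $D$, every Hessenberg space and every ideal has the form $E_Y$, where $Y$ has the following properties.
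\begin{enumerate}
\item For a Hessenberg space, $Y\subset\{i+j\leq N\}$. If the space is connected, then $a\leq n-1$ in type $B$ and $a\leq n-2$ in type $D$.
\item For an ideal, $(i,j)\in Y$ whenever $i\leq n$ and $i+j\leq N+1$. In particular $a\geq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a weight basis, the $(i,j)$ entry of $z$ is a coordinate on the weight space of weight $-\eps_i-\eps_j$. The positive roots are the $\eps_i+\eps_j$ with $i\leq j$ and $i+j\leq N$, where $i=j$ is excluded if $\sigma=-1$. The dominance order on them is the reverse of the coordinatewise order, except that in type $D$ the indices $n$ and $n+1$ are incomparable.

A Hessenberg space $H$ is determined by the upper set $\{\beta>0\mid\g_{-\beta}\not\subset H\}$, and an ideal by its upper set of roots. In type $D$, the indices $i$ for which $\eps_i+\eps_n$ lies in this set form an initial segment, and so do those for $\eps_i-\eps_n$. We apply the diagram automorphism, if necessary, so that the first segment contains the second.

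Let $Y$ consist of the cells whose entries vanish on the subspace. When $\sigma=-1$, we include the diagonal cell $(i,i)$ only if $(i,i+1)\in Y$. Then $Y$ is a staircase. The bounds on $a$ hold because $\alpha_n$ corresponds to the cell $(n,n+1)$ in type $B$ and to $(n-1,n)$ in type $D$.
\end{proof}

\subsection{The model}
Put $m=2N$ and $V'=V\oplus\C^N$. Using the standard flag of $\C^N$, each $V_\bullet\in G/B$ extends to a full flag $V'_\bullet$ of $V'$. Let $\Q$ be the affine variety of nondegenerate forms $Q$ on $V'$ that satisfy $Q(v',v)=\sigma Q(v,v')$. Restriction to $V$ is a smooth surjection $\Q\to\g$. The base change
\[\W_Y=\X_Y\times_\g\Q\subset G/B\times\Q\]
is an open subset of a vector bundle over $G/B$, so it is smooth and irreducible.

We call the indices $1,\dots,N$ \emph{real} and the indices $N+1,\dots,m$ \emph{auxiliary}. We only consider permutations $p\in S_m$ that are decreasing on the auxiliary indices. For such $p$, the condition $(V'_\bullet,F)\in\Omega_p$ involves only $V_\bullet$ and $F$. We call $p(r)$ the \emph{position} of the index $r$, and we call a position real or auxiliary accordingly. Define
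\[Z_p=\left\{(V_\bullet,F,Q)\in G/B\times\Fl(V')\times\Q\;\middle|\;(V'_\bullet,F)\in\Omega_p,\ Q(F_k,F_{m-k})=0\text{ for all }k\right\}.\]
We use the same symbols $\partial$, $D_{rs}$ and $u_k$ for the pullbacks to $Z_p$.

\begin{proposition}\label{canonical}
The variety $Z_p$ is normal and irreducible, the pair $(Z_p,\partial)$ is log canonical, and
\[-K_{Z_p}-\partial\sim\sigma\varpi_n-\sigma(u_1+\dots+u_N).\]
On $Z_p$ we have $u_{m+1-k}\sim-u_k$.
\end{proposition}
\begin{proof}
The pairs $(V_\bullet,F)$ form a locally trivial bundle $S$ of Schubert varieties over $G/B$. The variety $Z_p$ is open in the vector bundle $\mathcal N\to S$ of forms with $Q(F_k,F_{m-k})=0$ for all $k$. This proves the first two claims. The last claim holds because $Q$ pairs $F_k/F_{k-1}$ perfectly with $F_{m+1-k}/F_{m-k}$.

By \eqref{ram} we have $-K_S-\partial\sim2\rho-\rho'+\rho''$. The classes $e_r$ with $r>N$ are trivial, so
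\[\rho'=\sum_{i\leq n}(N+1-2i)\eps_i,\qquad\text{while}\qquad2\rho=\sum_{i\leq n}(N+1+\sigma-2i)\eps_i .\]
Hence $2\rho-\rho'=\sigma\varpi_n$.

The quotient of the trivial bundle of all forms by $\mathcal N$ is filtered by line bundles $u_k+u_l$. Here $k+l\leq m$ and $k\leq l$, with $k=l$ excluded if $\sigma=-1$. Therefore $\det\mathcal N=-\rho''-\sigma(u_1+\dots+u_N)$. The formula now follows from $-K_{Z_p}=-K_S+\det\mathcal N$.
\end{proof}

Suppose that
\begin{equation}\label{adm}
p(i)+p(j)\leq m\qquad\text{for all }(i,j)\in Y .
\end{equation}
On $Z_p$ we have $V_i\subset F_k$ for $k=\max_{r\leq i}p(r)$. Since $Y$ is a staircase, it follows that $Q(V_i,V_j)=0$ for $(i,j)\in Y$. Forgetting $F$ therefore defines a projective morphism $q:Z_p\to\W_Y$.

\begin{definition}
The permutation $p$ \emph{presents} $Y$ if \eqref{adm} holds and $q$ is surjective.
\end{definition}

\begin{remark}\label{witt}
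By Witt's theorem, $(V_\bullet,Q)$ lies in the image of $q$ as soon as $(V,Q|_V)$ has \emph{some} isometric embedding into a nondegenerate $m$-dimensional space with a self-orthogonal flag $F$ that satisfies the rank conditions of $\Omega_p$ for $i\leq N$.
\end{remark}

The next criterion is our main tool. The weight $\lambda$ in it need not be dominant.

\begin{proposition}\label{criterion}
Let $p$ present $Y$, and let $\zeta\in\mathbb Q^m$ satisfy:
\begin{enumerate}
\item[(i)] $0\leq\zeta_{p(r)}-\zeta_{p(s)}\leq1$ for every cover $(r,s)$ of $p$;
\item[(ii)] the numbers $b_k=\zeta_{m+1-k}-\zeta_k-\sigma$ satisfy $b_1\geq\dots\geq b_N\geq0$.
\end{enumerate}
Let $\lambda$ be a weight, and put
\[\nu=\lambda+\sigma\varpi_n+\sum_{i=1}^N\zeta_{p(i)}\eps_i .\]
Suppose that $\nu$ is dominant and vanishes on at most one simple coroot. If $\langle\nu,\alpha^\vee\rangle=0$ for a simple root $\alpha$, suppose also that $\langle\lambda,\alpha^\vee\rangle\geq-1$. Then $H^i(\X_Y,L_\lambda)=0$ for all $i>0$.
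\end{proposition}
\begin{proof}
Put $\Delta=\partial-\sum(\zeta_{p(r)}-\zeta_{p(s)})D_{rs}$. By (i) we have $0\leq\Delta\leq\partial$, and by \eqref{chev} the divisor $\partial-\Delta$ is $\mathbb Q$-Cartier. Hence $(Z_p,\Delta)$ is log canonical. Proposition \ref{canonical} and \eqref{chev} give
\[\lambda-K_{Z_p}-\Delta\sim_{\mathbb Q}\nu+\sum_{k=1}^Nb_ku_k .\]
By (ii), the last sum is a nonnegative combination of the globally generated classes $u_1+\dots+u_k$, so it is semiample.

Let $P=B$ if $\nu$ is regular, and otherwise let $P$ be the minimal parabolic of $\alpha$. Then $\nu$ is pulled back from an ample class on $X=G/P\times\Q$. Let $\varphi:\W_Y\to X$ be the projection. Theorem \ref{AF} gives
\[H^i(X,\varphi_*q_*L_\lambda)=0\qquad\text{for }i>0 .\]
Since $q$ is surjective and $\W_Y$ is normal, the trace of the Stein factorization splits $\mathcal O_{\W_Y}\to q_*\mathcal O_{Z_p}$. Thus $H^i(X,\varphi_*L_\lambda)=0$ for $i>0$.

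We claim that $R^j\varphi_*L_\lambda=0$ for $j>0$. If $P=B$, then $\varphi$ is a closed embedding. Otherwise $\W_Y$ is closed in the $\mathbb P^1$-bundle $G/B\times\Q\to X$. The sheaf $L_\lambda|_{\W_Y}$ is then a quotient of a line bundle of degree at least $-1$ on the fibers. The claim follows because $R^1\varphi_*$ is right exact on this bundle.

We conclude that $H^i(\W_Y,L_\lambda)=0$ for $i>0$. This group equals $H^i(\X_Y,L_\lambda)\otimes_{\C[\g]}\C[\Q]$, and $\C[\Q]$ is faithfully flat over $\C[\g]$.
\end{proof}

\subsection{The monotone permutation}
Call $p$ \emph{monotone} if it is increasing on the real indices. Then $\Omega_p$ is defined by the conditions $V_i\subset F_{p(i)}$ for $i\leq N$. Its covers are the pairs $(r,s)$ for which $p(s)$ is the last auxiliary position before $p(r)$. So for monotone $p$, condition (i) of Proposition \ref{criterion} reads:
\begin{equation}\label{mono}
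0\leq\zeta_k-\zeta_{k'}\leq1\quad\text{whenever $k'$ is the last auxiliary position before the position $k$.}
\end{equation}

\begin{lemma}\label{pY}
The monotone permutation $p_Y$ with $p_Y(i)=i+N-Y_i$ for $i\leq N$ presents $Y$. Its auxiliary positions are the numbers $m+1-p_Y(j)$ with $j\leq N$. For $i,j\leq N$, we have $p_Y(i)+p_Y(j)\leq m$ if and only if $(i,j)\in Y$. In particular, $p_Y(i)\leq N$ if and only if $i\leq a$.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_N$ be a basis adapted to $V_\bullet$. Order the basis $\{v_i\}\cup\{v_j^*\}$ of $V\oplus V^*$ as follows. The $v_i$ appear in increasing order, the $v_j^*$ appear in decreasing order, and $v_i$ precedes $v_j^*$ exactly when $(i,j)\in Y$. Then $v_i$ is in position $p_Y(i)$. By the symmetry of $Y$, the vector $v_j^*$ is in position $m+1-p_Y(j)$. This proves the numerical claims.

The resulting flag $F$ is self-orthogonal for the form $((v,\xi),(v',\xi'))\mapsto\xi(v')+\sigma\xi'(v)$. For $z\in E_Y$, the map $v\mapsto(v,\frac12z(v,\cdot))$ is an isometric embedding of $(V,z)$. It sends $V_i$ into $F_{p_Y(i)}$, because $z(v_i,\cdot)$ is a combination of the $v_j^*$ with $j>Y_i$. Remark \ref{witt} now shows that $q$ is surjective.
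\end{proof}

Define a vector $\zeta^0\in\mathbb Q^m$ as follows. If $\sigma=-1$, let $\zeta^0=0$. If $\sigma=1$, let $\zeta_k^0=-1$ for $k\leq N$ and $\zeta^0_k=0$ for $k>N$. It satisfies \eqref{mono} for every monotone $p$, and its numbers $b_k$ are constant and nonnegative. For $p=p_Y$ and $\zeta=\zeta^0$, the weight $\nu$ of Proposition \ref{criterion} is
\begin{equation}\label{nu0}
\nu^0(\lambda)=\begin{cases}\lambda+\varpi_n-\varpi_a&\text{if }\sigma=1,\\ \lambda-\varpi_n&\text{if }\sigma=-1.\end{cases}
\end{equation}

\section{Regular Hessenberg varieties}\label{hess}
We keep the notation of Section \ref{model}. Let $H=E_Y$ be a connected Hessenberg space as in Lemma \ref{stair}, and let $\lambda$ be regular dominant.

\subsection{Vanishing on the family}

\begin{proposition}\label{vanish}
$H^i(\X_Y,L_\lambda)=0$ for all $i>0$.
\end{proposition}
\begin{proof}
If $\sigma=1$, then $\nu^0(\lambda)$ is dominant and vanishes on at most one simple coroot, so Proposition \ref{criterion} applies. Suppose that $\sigma=-1$. Now $\nu^0(\lambda)$ need not be dominant, and we use a permutation that is not monotone.

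Fix a point $(V_\bullet,Q)\in\W_Y$ and put $z=Q|_V$. Gaussian elimination gives a basis $v_1,\dots,v_N$ adapted to $V_\bullet$ and a partial matching of the real indices, such that $z(v_i,v_j)\neq0$ exactly when $i$ and $j$ are matched. No matched pair lies in $Y$. Match each unmatched real index with an auxiliary index, and match the remaining auxiliary indices among themselves. This gives $N$ pairs, each with a smaller \emph{left end} and a larger \emph{right end}.

Call a pair \emph{central} if its left end lies in $\{a+1,\dots,n\}$ and its right end exceeds $n$. List the noncentral pairs in order of decreasing right end, and then list the central pairs. Give the left and right ends of the $k$-th pair the positions $k$ and $m+1-k$. This defines $p$ on the real indices. We extend it so that it is decreasing on the auxiliary ones.

We check \eqref{adm}. Let $(i,j)\in Y$ with $i\leq j$, so that $i\leq a$. The index $i$ is not matched with any index $\leq j$, since that pair would lie in $Y$. Hence $i$ is the left end of a noncentral pair whose right end exceeds $j$. If $j$ is a left end, then $p(i)$ and $p(j)$ are both at most $N$. If $j$ is a right end, then its pair is listed after that of $i$. In both cases $p(i)+p(j)\leq m$.

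Extend $z$ to the nondegenerate form for which the $N$ pairs span orthogonal hyperbolic planes, and let $F$ be the coordinate flag ordered by position. Remark \ref{witt} shows that $(V_\bullet,Q)$ lies in the image of $Z_p$. So $\W_Y$ is covered by the closed images of finitely many $Z_p$ of this kind. Since $\W_Y$ is irreducible, one such $p$ presents $Y$. We fix it.

Let $S$ consist of both ends of each pair with right end $\leq n$, together with the left ends of the central pairs. Then
\[\{a+1,\dots,n\}\subset S\subset\{1,\dots,n\}.\]
Put $\zeta_{p(r)}=2/3$ for $r\in S$ and $\zeta_{p(r)}=0$ otherwise.

Condition (i) could fail only for $r<s$ with $r\notin S$, $s\in S$ and $p(r)>p(s)$. Such an $r$ is the left end of a noncentral pair whose right end exceeds $n$. That pair is listed before the pair of $s$, so $p(r)<p(s)$. Hence (i) holds. Condition (ii) holds because $b_k=1$ for the noncentral pairs and $b_k=1/3$ for the central ones.

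Finally, $\nu=\lambda-\varpi_n+\frac23\sum_{i\in S}\eps_i$. For $i<n$, its pairing with $\alpha_i^\vee$ is at least $1-\frac23$. By Lemma \ref{stair}, the set $S$ contains $n$ in type $B$, and it contains $n-1$ and $n$ in type $D$. So the pairing with $\alpha_n^\vee$ is at least $1-2+\frac43$. Thus $\nu$ is regular dominant, and Proposition \ref{criterion} applies.
\end{proof}

\subsection{Restriction from the flag variety}

\begin{proposition}\label{onto}
If $\sigma=-1$, assume that $\langle\lambda,\alpha_n^\vee\rangle\geq2$. Then the map $H^0(G/B,L_\lambda)\otimes\C[\g]\to H^0(\X_Y,L_\lambda)$ is surjective.
\end{proposition}
\begin{proof}
The source is $H^0(\X_\varnothing,L_\lambda)$. We build the staircase from $\varnothing$ by adding one diagonal cell or one symmetric pair of cells at a time. Changing notation, consider one step
\[Y'=Y\cup\{(i,j),(j,i)\},\qquad i\leq j,\quad i+j\leq N,\]
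so that $Y_i=j-1$ and $Y_j=i-1$. If $\sigma=-1$ and $i=j$, then $E_{Y'}=E_Y$ and there is nothing to prove. Otherwise $\X_{Y'}$ is a divisor in $\X_Y$ whose class is the root $\beta=\eps_i+\eps_j$. It suffices to show that
\[H^1(\X_Y,L_{\lambda-\beta})=0 .\]
We apply Proposition \ref{criterion} to $\lambda-\beta$. Its last hypothesis is automatic, because $\langle\lambda-\beta,\alpha^\vee\rangle\geq1-2$ for every simple root $\alpha$.

Suppose first that $i<j$, and put $k=N+i-j<N$. For $p_Y$, the indices $i$ and $j$ have positions $k+1$ and $m+1-k$, while the positions $k$ and $m-k$ are auxiliary. Let $p$ be the monotone permutation with $p(i)=k$ that agrees with $p_Y$ on the other real indices. It satisfies \eqref{adm}.

To see that $p$ presents $Y$, take a point $(V_\bullet,F,Q)\in Z_{p_Y}$. Replace $F_k$ by a $k$-dimensional subspace between $F_{k-1}+V_i$ and $F_{k+1}$, and replace $F_{m-k}$ by its orthogonal. This gives a point of $Z_p$ with the same image in $\W_Y$.

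Let $\zeta$ be obtained from $\zeta^0$ by adding $1$ in the positions $k$ and $m+1-k$. This does not change the numbers $b_1,\dots,b_N$. Both positions are real. For each of them, the last preceding auxiliary position, if there is one, lies in the same half of $\{1,\dots,m\}$. So \eqref{mono} still holds. The resulting weight is $\nu=\nu^0(\lambda)$, which is dominant and vanishes on at most one simple coroot.

Now suppose that $i=j$, so that $\sigma=1$ and $i=a+1\leq n$. Take $p=p_Y$. Then $p(i)=N+1$, and the position $N$ is auxiliary. Let $\zeta$ be obtained from $\zeta^0$ by adding $1$ in the positions $N$ and $N+1$. Again \eqref{mono} and (ii) hold. This time
\[\nu=(\lambda-2\eps_i)+\varpi_n-\varpi_a+\eps_i=\lambda+\varpi_n-\varpi_{a+1},\]
which is also dominant and vanishes on at most one simple coroot.
\end{proof}

\subsection{The fibers}

\begin{theorem}\label{main}
Theorem A holds. Moreover, $\dim H^0(\Hess(x,H),L_\lambda)$ does not depend on the regular element $x$.
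\end{theorem}
\begin{proof}
In types $B$, $C$ and $D$, combine Propositions \ref{vanish} and \ref{onto} with Lemma \ref{fibers}. The hypotheses of Theorem A are invariant under the diagram automorphism. In type $A$, adding a scalar to $x$ does not change $\Hess(x,H)$. So we may assume that $x$ is invertible and use Proposition \ref{typeA} instead. The last claim holds because $\mu_*L_\lambda$ is locally free on the regular locus, which is connected.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem A(2), the homogeneous coordinate ring of $\Hess(x,H)$ in the embedding given by $L_\lambda$ is Cohen--Macaulay, and its Hilbert function does not depend on $x$.
\end{corollary}
\begin{proof}
Put $X=\Hess(x,H)$ and $d=\dim X$. Since $G/B$ is projectively normal, Theorem A(2) identifies the ring with $\bigoplus_{k\geq0}H^0(X,L_{k\lambda})$. It remains to see that $H^i(X,L_{k\lambda})=0$ for $0<i<d$ and all $k\in\mathbb Z$. For $k>0$ this is Theorem A(1), and for $k=0$ it is \cite[Theorem 1.1]{AFZ}. For $k<0$, relative Kodaira vanishing on the smooth variety $\X_H$ and base change give $H^j(X,\omega_X\otimes L_{-k\lambda})=0$ for $j>0$. Serre duality on the local complete intersection $X$ finishes the proof.
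\end{proof}

\begin{remark}
Theorem A(2) fails for singular weights. Let $G=Sp_4$ and $Y=\{(1,1)\}$, so that $\Hess(x,H)$ is a divisor of class $2\varpi_1$. For $\lambda=\varpi_2$, the cokernel of the restriction map is $H^1(G/B,L_{\varpi_2-2\varpi_1})\cong\C$.
\end{remark}

\section{Ideals and Broer's conjecture}\label{ideals}
For an ideal, the staircase reaches past the antidiagonal. This leaves room to perturb $\zeta^0$ so that the boundary itself supplies the ampleness that a singular weight lacks.

\begin{theorem}\label{broer}
Let $I=E_Y$ be an ideal as in Lemma \ref{stair}, and let $\lambda$ be a dominant weight such that the weight $\nu^0(\lambda)$ of \eqref{nu0} is dominant. Then $H^i(\X_I,L_\lambda)=0$ for all $i>0$. In particular, Theorem B holds.
\end{theorem}
\begin{proof}
Take $p=p_Y$. Put $\delta_i=4^{-i}$ for $i<n$ and $\delta_i=0$ for $i>n$. Put $\delta_n=4^{-n}$ if $\sigma=-1$, and $\delta_n=0$ if $\sigma=1$. Since $a\geq n$, every $i$ with $\delta_i\neq0$ has $p(i)\leq N$. Define $\zeta^1\in\mathbb Q^m$ by setting, for $k\leq N$,
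\[\zeta^1_k=\begin{cases}\delta_i&\text{if }k=p(i)\text{ is real},\\0&\text{if $k$ is auxiliary},\end{cases}\qquad\qquad\zeta^1_{m+1-k}=\sum_{i\leq N,\ p(i)\geq k}\delta_i .\]
All entries of $\zeta^1$ lie in $[0,1/3]$. We apply Proposition \ref{criterion} to $\zeta=\zeta^0+\zeta^1$.

The difference $\zeta^1_{m+1-k}-\zeta^1_k=\sum_{p(i)>k}\delta_i$ is nonnegative and nonincreasing in $k$. So condition (ii) holds.

Next we check \eqref{mono}. The vector $\zeta^1$ vanishes at the auxiliary positions $\leq N$, and it is nondecreasing on the positions $>N$. This proves \eqref{mono} unless $\sigma=1$ and $k'\leq N<k$. In that case $\zeta^0_k-\zeta^0_{k'}=1$, so we must show that $\zeta^1_k=0$. The positions $N+1,\dots,k-1$ are real, so by Lemma \ref{pY} the positions $m+2-k,\dots,N$ are auxiliary. Hence the only index that can contribute to $\zeta_k^1$ is the last real index with position $\leq N$, which is $a$. Since $\sigma=1$ and $a\geq n$, we have $\delta_a=0$.

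It remains to compute $\nu=\nu^0(\lambda)+\theta$, where
\[\theta=\sum_{k=1}^nc_k\eps_k,\qquad c_k=\delta_k-\zeta^1_{p(N+1-k)} .\]
Fix $k\leq n$ and put $j=N+1-k>n$. If $p(j)\leq N$, then $\zeta^1_{p(j)}=\delta_j=0$. If $p(j)>N$, then Lemma \ref{pY} gives
\[\zeta^1_{p(j)}=\sum_{i:\ (i,j)\notin Y}\delta_i\;\leq\;\sum_{i>k}\delta_i\;\leq\;\tfrac13\delta_k,\]
because $(i,j)\in Y$ for $i\leq k$. In both cases $\frac23\delta_k\leq c_k\leq\delta_k$. It follows that
\[c_1>c_2>\dots>c_n\geq0,\]
with $c_n>0$ if $\sigma=-1$. So $\theta$ is regular dominant if $\sigma=-1$. If $\sigma=1$, then $\theta$ is dominant and vanishes only on $\alpha_n^\vee$. Since $\nu^0(\lambda)$ and $\lambda$ are dominant, Proposition \ref{criterion} applies.

Finally we deduce Theorem B. In type $C$, the long roots of $I$ correspond to the diagonal cells outside $Y$. So there are $r=N-a$ of them, and $\nu^0(\lambda)=\lambda+\varpi_n-\varpi_r$. This weight is dominant in cases (1) and (2). In types $B$ and $D$, the weight $\nu^0(\lambda)=\lambda-\varpi_n$ is dominant in case (3).
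\end{proof}

Let $\mathcal P_I(\gamma;t)$ be the coefficient of $e^\gamma$ in $\prod_\beta(1-te^\beta)^{-1}$, where $\beta$ runs over the roots of $I$. For dominant weights $\kappa$ and $\lambda$, the generalized Kostka--Foulkes polynomial of \cite{Pan} is
\[K^I_{\kappa,\lambda}(t)=\sum_{w\in W}(-1)^{\ell(w)}\,\mathcal P_I\big(w(\kappa+\rho)-\lambda-\rho;t\big).\]

\begin{corollary}
For $I$ and $\lambda$ as in Theorem B, the polynomial $K^I_{\kappa,\lambda}(t)$ has nonnegative coefficients for every dominant $\kappa$.
\end{corollary}
\begin{proof}
By the Borel--Weil--Bott theorem, it is the graded multiplicity of the irreducible module $H^0(G/B,L_\kappa)$ in the Euler characteristic of $L_\lambda$ on $\X_I$. By Theorem B, this Euler characteristic is $H^0(\X_I,L_\lambda)$.
\end{proof}

\end{document}
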